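\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Diagonalizing the Tavis-Cummings Hamiltonian and the Galois group of its dressed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jaynes-Cummings Hamiltonian is diagonalized by a unitary operator built from a square root of the excitation number. We settle how far this extends to many atoms by finding the Galois group of the dressed energies for every number of atoms. On resonance it is the full group of signed permutations, and for all but finitely many detunings it is the full symmetric group. A diagonalization in radicals therefore exists precisely for up to eight atoms in the first case and up to three in the second.
\end{abstract}

\maketitle

\section{Introduction}

The Tavis-Cummings model (TCM), in which $M$ two-level atoms share one cavity mode, has served since 1968 as the many-atom version of the Jaynes-Cummings model \cite{TC}. For one atom, Barnett and Dalton \cite{BD} gave a unitary operator that turns the resonant interaction into $\hbar\lambda\sqrt{\hat N}\hat\sigma_3$. Transformations of this kind, with detuning included, go back to Carbonaro, Compagno and Persico \cite{CCP}, see also \cite{Smith}. Fujii and co-workers diagonalized the model for two and three atoms \cite{Fujii} and found the evolution operator for four \cite{Fujii4}. For more atoms there are expansions \cite{Vadeiko}. The difficulty of going further was attributed in \cite{Fujii} to Galois theory and the high degree of the characteristic equation. The degree alone decides nothing, however: for a classical field the degree is the same and the energies are equally spaced. What is needed is the Galois group itself, which appears not to have been determined. Here we find it for every $M$.

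The resonant characteristic polynomial is also the Bender-Dunne polynomial of the sextic oscillator \cite{BenderDunne,Mohamadian}. Eremenko and Gabrielov \cite{EG} proved irreducibility for that oscillator as the analogue of the detuning varies, Shapiro and Tater \cite{ST} explored the corresponding monodromy, and Shapiro \cite{Shapiro} has proved irreducibility for generic tridiagonal pencils. These works do not cover resonance, where the excitation number is the only free parameter. We treat that case by reduction modulo primes. Our tools include quantization by a contour integral \cite{Dunham}, the $p$-curvature \cite{vdPut} and the lifting of Riccati solutions in the spirit of Dwork and Robba \cite{DR}. Related integrable models have been studied modulo $p$ in \cite{Varchenko,EV}.

Section II recalls the model, and Section III gives the transformation and states the main result. Sections IV to VII prove it on resonance and Section VIII adds the detuning. Section IX turns to dressed operators and coherent states.

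\section{The TCM: a reminder}

In terms of the collective spin operators, the interaction picture Hamiltonian and the conserved excitation number are
\begin{equation}
\hat H_I=\hbar\lambda\left[\delta\left(\hat J_3+\tfrac M2\right)+\hat a^\dagger\hat J_-+\hat J_+\hat a\right],\qquad
\hat N=\hat a^\dagger\hat a+\hat J_3+\tfrac M2 ,
\end{equation}
where $\delta=(\omega_0-\omega)/\lambda$. A multiplet of spin $j$ behaves as the symmetric multiplet of $2j$ atoms, apart from constant shifts. We need consider, therefore, only the symmetric states $|m\rangle$, with $m=0,\dots,M$ atoms excited.

The sector with $n$ excitations is spanned by $|m\rangle\otimes|n-m\rangle$ for $0\le m\le K=\min(M,n)$. In this basis $\hat H_I/\hbar\lambda$ is tridiagonal. Its diagonal elements are $\delta m$, and the element joining $m-1$ to $m$ is $\sqrt{b_m}$, where
\begin{equation}
\label{b}
b_m=m(M+1-m)(n+1-m).
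\end{equation}
The energies, in units of $\hbar\lambda$, are the zeros of $\phi_{K+1}$, defined by
\begin{equation}
\label{rec}
\phi_{m+1}(x)=(x-\delta m)\phi_m(x)-b_m\phi_{m-1}(x),\qquad \phi_0=1,\quad\phi_{-1}=0 .
\end{equation}
We write $P=\phi_{M+1}$ and regard it as a polynomial in $x$, $n$ and $\delta$. As $b_m$ is symmetric in $M$ and $n$, a sector with $n<M$ is described by the polynomial $P$ for $n$ atoms and $M$ excitations.

We call a real tridiagonal matrix a Jacobi matrix if all its products of opposite off-diagonal elements are positive. Its eigenvalues are then real and simple.

\section{Unitary transform to diagonalize $\hat H_I$}

Let the energies in sector $n$ be $x_0(n)>\dots>x_K(n)$. By Eq.~(\ref{rec}) the dressed states are
\begin{equation}
\label{dressed}
|n,k\rangle=\left(\sum_{m=0}^K\frac{\phi_m(x_k)^2}{b_1\cdots b_m}\right)^{-1/2}
\sum_{m=0}^K\frac{\phi_m(x_k)}{\sqrt{b_1\cdots b_m}}\,|m\rangle\otimes|n-m\rangle .
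\end{equation}
They form an orthonormal basis, so the operator
\begin{equation}
\label{U}
\hat U=\sum_{n=0}^\infty\sum_{m=0}^K\big(|m\rangle\otimes|n-m\rangle\big)\langle n,K-m|
\end{equation}
is unitary. Writing $X_m(n)=x_{K-m}(n)$, we have
\begin{equation}
\hat U\hat H_I\hat U^\dagger=\hbar\lambda\sum_{m=0}^M X_m(\hat N)\,|m\rangle\langle m| .
\end{equation}
For $M=1$ and $\delta=0$ this is the result of \cite{BD}. The question is whether the $X_m$ can be written in radicals, that is, built from $n$ and constants by finitely many arithmetic operations and extractions of roots.

On resonance the roots come in pairs $\pm x_k$, with one extra zero root if $M$ is even. Thus $P=Q(x^2)$ or $xQ(x^2)$, where $Q$ has degree $r=\lceil M/2\rceil$. With $y=x^2$ and $\nu=n-(M-1)/2$, Eq.~(\ref{rec}) gives
\begin{equation}
\label{table}
\begin{array}{c|l}
M&Q\\ \hline
1&y-\nu\\
2&y-4\nu\\
3&y^2-10\nu y+9\nu^2-9\\
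4&y^2-20\nu y+64\nu^2-72\\
5&y^3-35\nu y^2+(259\nu^2-324)y-225\nu^3+900\nu\\
6&y^3-56\nu y^2+(784\nu^2-1080)y-2304\nu^3+10080\nu
\end{array}
\end{equation}
and quartics for $M=7$ and $8$. The formulas of Cardano and Ferrari therefore put $\hat U$ in radicals for $M\le8$ on resonance, and for $M\le3$ at any detuning. This much is elementary. Our main result shows that the model has no further simplification to offer:

\begin{quote}
\emph{(i) For $\delta=0$ and every $M\ge1$, the Galois group of $P$ over $\mathbb Q(n)$, and over $\mathbb C(n)$, consists of all $2^r r!$ permutations and sign changes of the $r$ pairs $\pm x_k$.}

\emph{(ii) For every $M\ge1$ and all but finitely many $\delta$, the Galois group of $P$ over $\mathbb C(n)$ is the symmetric group $S_{M+1}$.}
\end{quote}

To see what this implies, suppose that an expression in radicals equals a non-zero resonant energy for infinitely many $n$. The resultant of its minimal polynomial with $Q(x^2)$ then vanishes identically. By (i), $Q(x^2)$ is irreducible, so the two polynomials coincide and the group must be solvable. This requires $r\le4$. Hence for $M\ge9$ not one of the non-zero energies has a formula in radicals. Nor does its dressed state, because the ratio of the first two amplitudes in Eq.~(\ref{dressed}) is $x_k/\sqrt{Mn}$. In particular, no choice of $\hat U$ has such a formula. By (ii), the same holds for every energy when $M\ge4$, for all but finitely many detunings.

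\section{Continuation in the excitation number}

We set $\delta=0$ until Section VIII. Put $\alpha=n+1-M$ and consider the equation
\begin{equation}
\label{ode}
zf''+(\alpha-z^2)f'+Mzf=xf .
\end{equation}
The operator on the left sends $z^l$ to $l(l-1+\alpha)z^{l-1}+(M-l)z^{l+1}$. On polynomials of degree at most $M$ it is tridiagonal, with off-diagonal products $b_M,\dots,b_1$, so its characteristic polynomial is $P$. Each root $x_k$ gives one monic solution $f_k$ of degree $M$, with coefficients in $\mathbb Q[\alpha,x_k]$.

Let $t=\alpha^{-1/2}$, $h=t^2$, $\zeta=tz$ and $\xi=tx$. Then Eq.~(\ref{ode}) becomes
\begin{equation}
\label{scaled}
h\zeta f_{\zeta\zeta}+(1-\zeta^2)f_\zeta+M\zeta f=\xi f .
\end{equation}
At $h=0$ its eigenvalues $M-2k$ are distinct, so there are convergent power series in $h$, with rational coefficients,
\begin{equation}
\label{series}
tx_k=\xi_k(h)=M-2k+O(h),\qquad t^Mf_k=(\zeta-1)^k(\zeta+1)^{M-k}+O(h).
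\end{equation}
We call $k=0,\dots,M$ the \emph{label} of the root and note that $x_{M-k}=-x_k$.

Let $F$ be the field generated by $\alpha$ and the $x_k$, and let $G$ be its Galois group over $\mathbb Q(\alpha)$. As $F\subset\mathbb Q((t))$, it contains no algebraic numbers other than the rationals. Hence $G$ is also the group over $\mathbb C(\alpha)$, which consists of the permutations produced by analytic continuation in $n$. We denote by $G_y\subset S_r$ its action on the roots $y_k=x_k^2$ of $Q$, where $0\le k<r$.

The roots of $Q$ are real and simple for every real $n$. To show this, take the tridiagonal matrix with zero diagonal and off-diagonal pairs $(1,b_m)$. Its square splits into two tridiagonal parts, on even and on odd $m$, each with characteristic polynomial $Q$ or $yQ$. Their off-diagonal products are the numbers $b_mb_{m+1}$, shared between the two parts. If no $b_m$ vanishes then at most one of these is negative, so one part is a Jacobi matrix. If some $b_m$ vanishes then the original matrix splits into a part with positive $b_m$ and a part with negative $b_m$. These have simple real and simple imaginary eigenvalues respectively, and again $Q$ has simple real roots.

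Now continue $n$ along the real axis from $+\infty$ to $-\infty$ and return on a large semicircle. The roots keep their order on the axis, while $y_k\approx(M-2k)^2n$ at both ends. It follows that $G_y$ contains the reversal
\begin{equation}
\label{rho}
\rho:\ k\mapsto r-1-k .
\end{equation}
Moreover, the largest root changes sign at some real $n$, where the others are non-zero. A small loop around this point changes the sign of just one pair $\pm x_k$. So (i) will follow once we have shown that $G_y=S_r$.

For $M\le4$, $\rho$ generates $S_r$. For $M=5$ it exchanges $y_0$ and $y_2$, and we need only check that $G$ does not fix $y_1$. If it did, $y_1$ would be a polynomial $9\nu+c$. But
$Q=(y-\nu)(y-9\nu)(y-25\nu)-36(9y-25\nu)$
has no such root: the $\nu^2$ term forces $c=0$, and the linear term then survives. We assume from here on that $M\ge6$.

Write $k\sim l$ if $l=k$, if $l=M-k$, or if $G_y$ contains the transposition of $x_k^2$ and $x_l^2$. This is an equivalence relation on the labels, and $G$ permutes its \emph{classes}. Our task is to show that $0,\dots,r-1$ lie in one class.

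\section{The dressed states modulo a prime}

Let $p$ be an odd prime. We first check that $x_k$ and $f_k$ can be reduced modulo $p$. By Eq.~(\ref{scaled}), the logarithmic derivative $\tilde u=f_\zeta/f$ satisfies
\begin{equation}
(1-\zeta^2)\tilde u=\xi-M\zeta-h\zeta(\tilde u_\zeta+\tilde u^2).
\end{equation}
Iteration gives a unique series in $h$, with coefficients in $\mathbb Z[\xi,\zeta,(1-\zeta^2)^{-1}]$. For $\xi=\xi_k$ its residue at $\zeta=1$ is $k$, by Eq.~(\ref{series}). Hence
\begin{equation}
\xi_k=M-2k+h\Phi(\xi_k,h),\qquad \Phi\in\mathbb Z[\tfrac12][\xi][[h]] ,
\end{equation}
with $\Phi$ independent of $k$. Each coefficient of $\xi_k$ is therefore a polynomial in $k$ over $\mathbb Z[\frac12]$. Expanding $\tilde u$ about $\zeta=\infty$ shows that the same is true for the power sums of the zeros of $f_k$.

The highest power of $p$ dividing all the coefficients of a series in $t$ defines a valuation on $F$, which we extend to the zeros of $f_k$. These zeros are non-zero by Eq.~(\ref{series}), and so are distinct by Eq.~(\ref{ode}). Inverting a Vandermonde matrix writes every power of a zero as a fixed linear combination of $M$ consecutive power sums. The valuations of these powers are thus bounded below. It follows that the zeros, and so the coefficients of $f_k$, have non-negative valuation.

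Let $\mathcal O$ be the integral closure of $\mathbb Z_{(p)}[\alpha]$ in $F$, and let $\mathfrak p$ be the prime ideal of its elements with positive valuation. A bar will denote reduction to $\mathcal O/\mathfrak p\subset\mathbb F_p((t))$. We use two standard facts \cite{Bourbaki}: $G$ permutes transitively the primes above any prime of $\mathbb Z_{(p)}[\alpha]$, and the stabilizer of one of them induces every automorphism of its residue field extension, which is normal. As $G$ permutes the $f_k$, their coefficients are integral at every prime above $(p)$ and so belong to $\mathcal O$. The preceding paragraphs show that $\bar x_k$ and $\bar f_k'/\bar f_k$ depend only on $k \bmod p$. Different remainders give different $\bar x_k$.

To locate the zeros of $\bar f_k$ we use the Riccati equation for $u=f'/f$,
\begin{equation}
\label{ric}
u'+u^2+\gamma u+M-x/z=0,\qquad \gamma=\alpha/z-z .
\end{equation}
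In characteristic $p$ we have Jacobson's formula \cite{vdPut}
\begin{equation}
\label{jac}
(\partial+g)^p=\partial^p+g^p+g^{(p-1)},\qquad\partial=d/dz .
\end{equation}
The operator $\partial^p$ annihilates rational functions. The expression $g^p+g^{(p-1)}$ is additive in $g$ and vanishes for a logarithmic derivative. If $\bar u=\bar f'/\bar f$ comes from a polynomial solution in characteristic $p$, then the linearization $\mathcal D=\partial+2\bar u+\gamma$ of Eq.~(\ref{ric}) therefore acts on rational functions so that
\begin{equation}
\label{psi}
\mathcal D^p=(\partial+\gamma)^p=\psi=\frac{R-z^{2p}}{z^p},\qquad R=\alpha^p-\alpha .
\end{equation}
We always have $R\ne0$ below, so that $\psi$ vanishes at just two points $z_\pm$, given by $z_\pm^p=\pm\sqrt R$. The Wronskian of two polynomial solutions is annihilated by $\partial+\gamma$ and hence is zero. Thus $\bar u$ is determined by $x$ and $\alpha$.

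Equation (\ref{psi}) allows us to lift $\bar u$. Let $S$ be a complete Noetherian local ring containing $\alpha$ and $x$, with maximal ideal $\mathfrak m$ and residue field $\kappa$ of characteristic $p$. Let $Z\subset\kappa$ be a finite set containing $0$ and $z_\pm$, and let $q\in S[z]$ be a monic lift of $\prod_{c\in Z}(z-c)$. Denote by $A_Z$ the $\mathfrak m$-adic completion of $S[z,1/q]$. It embeds in the corresponding ring for any larger $Z$.

\begin{quote}
\emph{(A) If $Z$ contains the poles of $\bar u$, then Eq.~(\ref{ric}) has exactly one solution in $A_Z$ that reduces to $\bar u$. If $\bar u\neq0$ and $Z$ contains its zeros, the same holds for the equation satisfied by $1/u$.}
\end{quote}

Indeed, $\mathcal D$ is invertible on $\kappa[z,1/\bar q]$, with inverse $\psi^{-1}\mathcal D^{p-1}$. A solution modulo $\mathfrak m^i$ therefore has a unique correction modulo $\mathfrak m^{i+1}$. For $1/u$ the linearization is $\partial-\gamma-2(M-x/z)/\bar u=\bar u^{-2}\mathcal D\bar u^2$, which has the same $p$th power. This proves (A).

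It follows that $\bar f_k$ has no multiple zero other than $z_\pm$. Suppose that $z_1$ were one; it is not $0$, by Eq.~(\ref{series}). Take for $S$ the completion of $\mathcal O_{\mathfrak p}$, finitely extended so that $\kappa$ contains $z_\pm$ and the zeros of $\bar f_k$ and $\bar f'_k$. One of $\bar u$ and $1/\bar u$ is regular at $z_1$, and (A) lifts it with $z_1\notin Z$. By uniqueness for a larger $Z$, the lift is $f_k'/f_k$ or $f_k/f_k'$. So one of $f_k$ and $f_k'$ divides the other as a power series over $S$ about a lift of $z_1$. The divisor has a non-zero reduction that vanishes at $z_1$. By Weierstrass preparation, $f_k$ and $f_k'$ then have a common zero, which is impossible.

We can now write $\bar f_k=e_k(z)(z-z_+)^{pk'}(z-z_-)^{pk''}$, where all the zeros of $e_k$ have multiplicity less than $p$. The residues of $\bar f_k'/\bar f_k$ determine $e_k$, so it depends only on $k\bmod p$. Name the two points so that $tz_\pm\to\pm1$ as $t\to0$. By Eq.~(\ref{series}), exactly $k$ zeros of $\bar f_k$ have $tz\to1$. Hence $k-pk'$ is a non-negative integer that depends only on $k\bmod p$. The least label with a given remainder must have $k'=0$, and so $k'=\lfloor k/p\rfloor$. Arguing in the same way at $-1$, we find
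\begin{equation}
\label{factor}
\bar f_k=e_k(z)\,(z-z_+)^{p\lfloor k/p\rfloor}\,(z-z_-)^{p\lfloor (M-k)/p\rfloor}.
\end{equation}

We call the labels that share both of these exponents a \emph{$p$-block}. Each block is an interval, the first being $\{0,\dots,M\bmod p\}$. Every block is reflected by the map
\begin{equation}
\pi_p(k)=p\lfloor k/p\rfloor+\big((M-k)\bmod p\big).
\end{equation}
Let $G_p$ consist of the elements of $G$ that stabilize $\mathfrak p$ and whose action on $\mathcal O/\mathfrak p$ extends to an automorphism of the algebraic closure of $\mathbb F_p(\alpha)$ fixing $\sqrt R$. Such an automorphism fixes $z_\pm$. By Eq.~(\ref{factor}), $G_p$ maps each $p$-block to itself.

The $G_p$-orbit of $k$ contains $\pi_p(k)$. This is trivial if $\bar x_k=0$, for then $M\equiv2k$ and $\pi_p(k)=k$. Otherwise $\bar x_k$ has at most $p-1$ conjugates over $\mathbb F_p(\alpha,\sqrt R)$, all among the non-zero $\bar x_l$. They are separable, as they lie in $\mathbb F_p((t))$. Their elementary symmetric functions are integral over $\mathbb F_p[\alpha]$ and $R$ is squarefree, so these functions have the form $A(\alpha)+B(\alpha)\sqrt R$ with polynomials $A$ and $B$. They grow no faster than $\alpha^{(p-1)/2}$. A non-zero $B\sqrt R$ grows at least as $\alpha^{p/2}$ and contains only half-odd powers, so $B=0$. The set of conjugates is therefore unchanged by $t\to-t$ and contains $-\bar x_k=\bar x_{M-k}$. The only label in the block of $k$ that is congruent to $M-k$ is $\pi_p(k)$, as required.

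These two properties of $G_p$ give a rule for enlarging a class.

\begin{quote}
\emph{(B) If a class $\mathcal C$ contains more than half of some $p$-block, then $\pi_p(\mathcal C)=\mathcal C$.}
\end{quote}

For $\sigma\in G_p$ the class $\sigma\mathcal C$ also contains more than half of that block, so it meets $\mathcal C$ and equals it. Thus $\mathcal C$ is a union of $G_p$-orbits, which proves (B).

\section{Exchanging a single pair of energies}

To use (B) we need some transpositions to start from, and the prime $p=7$ supplies them. Let
$T=\prod_{c=0}^{6}(x-\bar x_c)$, put $d=M+1$, and define $s\in\{1,\dots,7\}$ by $s\equiv d$. Modulo 7, $b_m$ vanishes when $m\equiv0$ or $m\equiv d$. The matrix splits into pieces of sizes $s$ and $7-s$ in turn. Substitution in $b_m=m(d-m)(\nu+d/2-m)$ shows that these are the matrices for $s-1$ and $6-s$ atoms, with the same $\nu$. Each $\bar x_c$ is a root of the product of their two polynomials, so this product is $T$. From Eq.~(\ref{table}) we obtain
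\begin{equation}
\label{T}
\begin{array}{lll}
T=x(y-w)Y,\quad & Y=y^2+wy+w^2-2,\quad w=2d^2\nu,\quad & (d\not\equiv0)\\[2pt]
T=xY, & Y=y^3-2y-\nu^3. & (d\equiv0)
\end{array}
\end{equation}
Let $\Gamma$ be the set of remainders $c$ for which $\bar x_c^2$ is a root of $Y$. The leading terms $\bar x_c^2\approx(M-2c)^2\nu$ give
\begin{equation}
\label{Gamma}
\begin{array}{c|ccccccc}
M\bmod7&0&1&2&3&4&5&6\\ \hline
\Gamma&\{1,3,4,6\}&\{2,3,5,6\}&\{3,4,5,6\}&\{0,1,2,3\}&\{0,1,3,4\}&\{0,2,3,5\}&\{0,1,2,4,5,6\}
\end{array}
\end{equation}
The purpose of this section is to prove the following.

\begin{quote}
\emph{(C) For each $i\geq0$, the labels in $7i+\Gamma$ belong to one class.}
\end{quote}

We begin by choosing a point, over the algebraic closure $\kappa$ of $\mathbb F_7$, at which $Y$ has a double root $y^\circ$. In the first case of Eq.~(\ref{T}) take $w^2=5$, so that $y^\circ=3w\ne w$. In the second take $(y^\circ)^2=3$ and $\nu^3=y^\circ$; the third root is then $-2y^\circ\neq y^\circ$. Neither 3 nor 5 is a square modulo 7, so the corresponding value $\alpha^\circ$ lies outside $\mathbb F_7$ and $R(\alpha^\circ)\ne0$. In both cases $T(x,\alpha^\circ)$ has just two multiple roots, $\pm x^\circ=\pm\sqrt{y^\circ}\ne0$. They are double, and $\partial T/\partial\alpha\ne0$ at each.

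The Galois group of $Y(x^2)$ over $\mathbb F_7(\alpha)$ contains all signed permutations. First, $Y$ is irreducible, because $8-3w^2$ is not a square and $y^3-2y$ is not a cube. Its degree is two or three, and the point just chosen gives a transposition. Second, at $w=3$ in the first case and at $\nu=0$ in the second, $Y$ has distinct roots, one of which vanishes to odd order. This gives a single change of sign.

Modulo 7, the same collision occurs in many blocks at once. To separate these collisions we derive a quantization rule. Let $W$ be the ring of Witt vectors of $\kappa$, that is, the complete unramified extension of the 7-adic integers with residue field $\kappa$. We use the same symbols for elements of $\kappa$ and for chosen lifts. Let $x'$ be any root of $T(x,\alpha^\circ)$ and put
\begin{equation}
\Lambda=W[[\alpha-\alpha^\circ]],\qquad S=\Lambda[[x-x']] .
\end{equation}
Specializing a suitable $\bar f_c$ gives a polynomial solution at $(x',\alpha^\circ)$, and (A) lifts its logarithmic derivative to $u\in A_Z$. Modulo each power of $\mathfrak m$, $u$ has a Laurent expansion about $z_+$. We define $I(x,\alpha)\in S$ to be the coefficient of $(z-z_+)^{-1}$. It plays the part of an action integral.

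We can find $I$ modulo $p$. Working modulo $p$, set $\chi=u^p+u^{(p-1)}$. Equation (\ref{ric}) is the factorization
\begin{equation}
\mathcal L=\partial^2+\gamma\partial+M-x/z=(\partial+u+\gamma)(\partial-u).
\end{equation}
The central element $\partial^p$ acts linearly on the rank-two module of differential operators modulo left multiples of $\mathcal L$. In the basis $1,\partial-u$ it is triangular, and Eq.~(\ref{jac}) gives its determinant as $-\chi(\chi+\psi)$. In the basis $1,\partial$ we write $\partial^i\equiv A_i+B_i\partial$, where
\begin{equation}
A_{i+1}=A_i'+(x/z-M)B_i,\qquad B_{i+1}=B_i'+A_i-\gamma B_i .
\end{equation}
The degrees of $A_i$ and $B_{i+1}$ in $x$ are at most $\lfloor i/2\rfloor$, and both have leading term $(x/z)^{i/2}$ for even $i$. The determinant $A_pB_{p+1}-A_{p+1}B_p$ is thus a polynomial in $x$ with leading term $-x^p/z^p$. It vanishes at each of the $p$ values $\bar x_c$, because the $p$th and $(p+1)$th derivatives of $\bar f_c$ are zero. Hence
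\begin{equation}
\chi(\chi+\psi)=T/z^p .
\end{equation}
Modulo $\mathfrak m$ we have $\chi=0$, so $\chi+\psi$ is a unit and $\chi$ is $T$ times an element that reduces to $1/(R-z^{2p})$. Now compare the coefficients of $(z-z_+)^{-p}$. That of $\chi$ is $I^p-I$, and that of $1/(R-z^{2p})$ is $-1/(2z_+)^p\ne0$. The value $I_0$ of $I$ modulo $\mathfrak m$ is a residue of a logarithmic derivative and so lies in $\mathbb F_p$. Therefore
\begin{equation}
\label{action}
I-I_0\equiv(\text{a unit})\times T\pmod p .
\end{equation}

We next apply this to the true energies. Choose a homomorphism $\theta:\mathcal O/\mathfrak p\to\kappa$ with $\theta(\alpha)=\alpha^\circ$, extend it to $z_\pm$, and use $\theta(z_+)$ in defining $I$. Let $S'$ be the integral closure of $\Lambda$ in a splitting field of $P$ over the fraction field of $\Lambda$. It is a complete local ring with residue field $\kappa$. By the two facts quoted from \cite{Bourbaki}, we can embed $F$ in this field so that the reduction $\mathcal O\to S'\to\kappa$ is given by $\theta$. The Galois group of this splitting field is then a subgroup of $G$.

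Take $x'=\theta(\bar x_k)$ and substitute $x=x_k$ in $u$. By the uniqueness in (A), the result is $f_k'/f_k$. By Weierstrass preparation, its coefficient of $(z-z_+)^{-1}$ is the multiplicity of $z_+$ as a zero of the reduction of $f_k$. With Eq.~(\ref{factor}) this gives the quantization rule
\begin{equation}
\label{quant}
I(x_k,\alpha)=\mu_k,\qquad \mu_k=7\lfloor k/7\rfloor+\epsilon_c ,
\end{equation}
where the integer $\epsilon_c$ depends only on $c=k\bmod7$. This is an exact equality in $S'$, not merely a congruence.

If $x'$ is a simple root of $T(x,\alpha^\circ)$, then $\partial I/\partial x$ is a unit by Eq.~(\ref{action}), and Eq.~(\ref{quant}) gives $x_k\in\Lambda$. Suppose instead that $x'=x^\circ$, which happens for two remainders $c,c'\in\Gamma$. Then $\partial I/\partial x$ has a single zero $x_*\in\Lambda$ near $x^\circ$. We can write $I=I_*+\eta^2$, where $I_*=I(x_*,\alpha)\in\Lambda$ and the new coordinate $\eta$ is $x-x_*$ times a unit. It follows that $x_k$ generates the same extension as
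\begin{equation}
\label{roots}
\eta(x_k)=\pm\sqrt{\mu_k-I_*}.
\end{equation}
As $\partial T/\partial\alpha\neq0$, Eq.~(\ref{action}) shows that $\mu_k-I_*$ is, modulo 7, a unit times $\alpha-\alpha^\circ$. It is therefore a prime of the unique factorization domain $\Lambda$, and the quotient by it is $W$. Since $W$ has characteristic zero, different integers $\mu_k$ give primes that are not associates. By Kummer theory, the square roots (\ref{roots}) for different values of $\mu_k$ can be changed in sign independently.

Changing one of them sends $x_k$, with $k\equiv c$, to another root $x_l$ with the same reduction and with $\mu_l=\mu_k$. This requires $l\equiv c'$. The same holds with $c$ and $c'$ interchanged, so the two progressions in Eq.~(\ref{quant}) coincide. Hence $\epsilon_c=\epsilon_{c'}$ and $\lfloor k/7\rfloor=\lfloor l/7\rfloor$. The only other roots moved are $-x_k$ and $-x_l$. We have found a transposition in $G_y$, and $7i+c\sim7i+c'$.

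Finally, we may compose $\theta$ with any element of the stabilizer of $\mathfrak p$. As $Y(x^2)$ admits all signed permutations, $c$ and $c'$ can be any two distinct members of $\Gamma$ with $c+c'\not\equiv M$. These pairs connect $\Gamma$, which proves (C).

\section{Obtaining all the permutations}

We first show that $0\sim1\sim2$. Recall that $\pi_p(k)=(M-k)\bmod p$ for $k<p$. Two consequences of (B) will be useful.

(a) If $0\sim1$ and $M-2$ has an odd prime factor $p$, then $0\sim2$. This is because $\{0,1,2\}$ is a $p$-block and $\pi_p(0)=2$.

(b) If $0\sim2\sim3$, then $0\sim1$. To see this, take an odd prime $p$ dividing $(M-3)(M-4)$. If $p\ge5$, the first block is $\{0,\dots,3\}$ or $\{0,\dots,4\}$, and $1$ equals $\pi_p(2)$ or $\pi_p(3)$ respectively. If $p=3$, then either $\{0\}$ is a block and $\pi_3(2)=1$, or $\{2\}$ is a block and $\pi_3(0)=1$.

We now go through the values of $M$ modulo 7, using (C), Eq.~(\ref{Gamma}) and the reversal $\rho$.

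\begin{itemize}
\item $M\equiv3$ or $6$: the claim is contained in (C).

\item $M\equiv5$: it follows from (C) and (b).

\item $M\equiv4$: we have $0\sim1\sim3$. If (a) does not apply, then $M-3$ has an odd prime factor $p$. The first $p$-block is $\{0,\dots,3\}$ or $\{0\}$, and $\pi_p(1)=2$, so (B) gives the claim.

\item $M\equiv2$: for odd $M$ we have $r\equiv5$, so $r-2\sim r-1$ and $\rho$ gives $0\sim1$. For even $M$ we have $r\equiv1$, so $r-3\sim r-2$ and $\rho$ gives $1\sim2$. In either case we apply (B) to the 7-block $\{0,1,2\}$.

\item $M\equiv1$: for even $M$ we have $r\equiv4$, so $r-2\sim r-1$ and $0\sim1$. No power of 2 is congruent to $M-2\equiv6$, so (a) applies. For odd $M$ we have $r\equiv1$, so $r-3\sim r-2$ and $1\sim2$. This class contains four members of the 7-block $\{2,\dots,6\}$, and so contains $\pi_7(1)=0$.

\item $M\equiv0$: for even $M$ we have $r\equiv0$, so $r-4\sim r-3\sim r-1$. Then $0\sim2\sim3$ and (b) applies. For odd $M$ we have $r\equiv4$, so $r-3\sim r-1$ and $0\sim2$. Take a prime $p$ dividing the odd number $M-4$. The class containing $\{1,3,4,6\}$ has a majority in the block $\{0,\dots,4\}$ if $p\ge5$, and in the block $\{3,4\}$ if $p=3$. It therefore contains $0$, which equals $\pi_p(4)$ or $\pi_3(1)$ respectively.
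\end{itemize}

To extend this class we use a theorem of Hanson \cite{Hanson}: a product of $j$ consecutive integers, each greater than $j$, has a prime factor greater than $3j/2$, except for $3\cdot4$, $8\cdot9$ and $6\cdot7\cdot8\cdot9\cdot10$.

Let $\ell\le r$ be the largest integer for which $0,\dots,\ell-1$ lie in one class $\mathcal C$. We know that $\ell\ge3$. Suppose that $\ell\le r/2$, so that $M\ge4\ell-1$. The $\ell-1$ integers
\begin{equation}
M-\ell-c,\qquad c=0,\dots,\ell-2,
\end{equation}
are then all at least $2\ell+1$. The only exception that they could form is $8\cdot9$, with $\ell=3$ and $M=12$. This does not arise, because for $M=12$ we have $0\sim3$ by (C). So one of them, $M-\ell-c$, has a prime factor $p>3(\ell-1)/2\ge\ell$. As $M\equiv\ell+c$ modulo $p$, the first $p$-block has at most $\ell+c+1\le2\ell-1$ members. Hence $\mathcal C$ contains more than half of it. But $\pi_p(\ell)=c\in\mathcal C$, so (B) puts $\ell$ in $\mathcal C$, a contradiction.

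Thus $\mathcal C$ contains more than half of the labels $0,\dots,r-1$, starting from $0$. Its image under $\rho$ overlaps it and contains all the rest. We conclude that $G_y=S_r$, and (i) is proved.

\section{Including the detuning}

A second parameter makes the argument much shorter. For large $\delta$ the roots of $P$ are Laurent series $m\delta+O(1/\delta)$, with coefficients polynomial in $n$, and we label them by $m$. They remain distinct when $n$ is given a numerical value. The monodromy in $\delta$ at any fixed $n$ is therefore contained, with the same labels, in the Galois group over $\mathbb C(n,\delta)$.

For $n=M$ we have a Jacobi matrix for all real $\delta$. Continuing along the real axis and returning on a large semicircle gives the reversal $m\mapsto M-m$. For $n=M-1$ we have $b_M=0$, and the same path reverses $0,\dots,M-1$ while fixing $M$. The product of these is the cycle $m\mapsto m+1$ modulo $M+1$.

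For $M\ge2$ and $n=M-2$ we have $b_{M-1}=0$ and $b_M=-M$. Then $P$ is the product of the characteristic polynomial of a Jacobi matrix and
\begin{equation}
\big(x-(M-1)\delta\big)(x-M\delta)+M .
\end{equation}
This factor has discriminant $\delta^2-4M$, so a loop around $\delta=2\sqrt M$ exchanges $M-1$ and $M$ and fixes the other labels. The cycle and this transposition generate $S_{M+1}$.

As in Eq.~(\ref{series}), the roots lie in $\mathbb C(\delta)((t))$, so their splitting field is a regular extension of $\mathbb C(\delta)$. By the Bertini-Noether theorem \cite{FJ}, the group over $\mathbb C(n)$ remains $S_{M+1}$ for all but finitely many values of $\delta$. This proves (ii).

\section{Dressed operators and TCM coherent states}

The construction of dressed operators and coherent states in \cite{BD} does not depend on a formula for the energies, and it carries over to every $M$. As it is $\hat U^\dagger$ that takes bare states to dressed states, we set $\hat a_D=\hat U^\dagger\hat a\hat U$ and $\hat J_{-D}=\hat U^\dagger\hat J_-\hat U$. For $n>M$, Eq.~(\ref{U}) gives
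\begin{equation}
\hat a_D|n,k\rangle=\sqrt{n-M+k}\,|n-1,k\rangle,\qquad
\hat J_{-D}|n,k\rangle=\sqrt{(M-k)(k+1)}\,|n-1,k+1\rangle .
\end{equation}
The first operator moves down one of the $M+1$ ladders of dressed states, and the second also steps to the next ladder. Each ladder has its coherent states $|\beta,m\rangle_D=\hat U^\dagger|m\rangle\otimes|\beta\rangle$, where $|\beta\rangle$ is a coherent state of the field. By unitarity,
\begin{equation}
\hat a_D|\beta,m\rangle_D=\beta|\beta,m\rangle_D,\qquad
\sum_{m=0}^M\int\frac{d^2\beta}{\pi}\,|\beta,m\rangle_D\,{}_D\langle\beta,m|=\hat{\rm I}\otimes\hat{\rm I}.
\end{equation}

The Galois group does constrain the frequencies with which these ladders evolve. By (i) and Hilbert's irreducibility theorem \cite{FJ}, the resonant polynomial has the same group over $\mathbb Q$ for all integers $n$ outside a set of density zero. Consider such a sector and a rational relation $\sum_{k<r}c_kx_k=0$. Changing the sign of one $x_k$ and subtracting shows that $c_k=0$. The $r$ Rabi frequencies are thus rationally independent, and for $M\ge3$ the evolution in the sector is not periodic. For $M\ge9$, even their numerical values cannot be obtained from rational numbers by radicals.

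\section{Conclusion}

We have determined the Galois group of the resonant TCM for every number of atoms, or equivalently for every collective spin. It is as large as the symmetry $x\to-x$ allows. The Jaynes-Cummings formula $\hbar\lambda\sqrt{\hat N}\hat\sigma_3$ is consequently the first of exactly eight diagonalizations in radicals, and no larger spin provides an exception, even for a single non-zero energy. With detuning the sequence stops at three atoms, apart possibly from finitely many detunings for each $M$. We have not identified these exceptional values, and it would be interesting to know whether any real one other than resonance leads to a solvable group.

\end{document}
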